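# An asymptotically sharp Evans theorem for MDS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potapov proved that every code of length $d$ and distance $t+1$ over $q$ symbols is contained in an MDS code of the same length and distance, over an alphabet of size exponential in $dq$. We show that, for fixed $d$, every alphabet size from $(t+1)q+O(q^{1-\varepsilon})$ onwards suffices. For all $1\le t\le d-2$ and large $q$, some codes need $(t+1)q$ symbols, so this is asymptotically optimal. We also prove explicit bounds valid for all parameters. They are polynomial in both $d$ and $q$ whenever the distance or the dimension is bounded.

## 1. Introduction

Let $Q_q=\{0,\dots,q-1\}$. Throughout,
$$t\ge1,\qquad k=d-t\ge2,$$
and a *code* is a set of words of length $d$ with pairwise Hamming distances at least $t+1$. A code $M\subseteq Q_N^d$ is an *MDS code of order $N$* if every assignment of symbols to any $k$ coordinates occurs in exactly one of its words. (If $t=0$ or $k\le 1$, every code trivially extends to an MDS code over the same alphabet.)

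For $k=2$, a code is a set of $t$ mutually orthogonal partial Latin squares with the same filled cells. For $t=1$, it is a partial Latin hypercube of dimension $d-1$.

Let $E(d,t,q)$ be the least $N$ such that every code $C\subseteq Q_q^d$ is contained in an MDS code of some order between $q$ and $N$.

### Previous results

**General codes.** The main theorem of Potapov [13] says that $E(d,t,q)$ is finite. His proof gives $E\le p^{dq}$ for a prime power $p\ge\max(q,d-1)$. For $t=1$ he states the bound $q^{d-1}$, improving on Cruse [3].

Keevash's theorem on typical partite hypergraphs [9, Theorem 1.7] implies $E=O_d(q)$, since the tuples not covered by $C$ form an almost complete partite hypergraph when $N/q$ is large enough. The constant is unspecified and very large. A similar observation for quadruple systems appears in [12].

**Latin squares.** Evans [6] proved that a partial Latin square of order $q$ embeds in every order $N\ge 2q$, which is sharp. He also raised the embedding problem for orthogonal squares. Lindner [10] proved that finite embeddings exist, and Donovan and Yazıcı [4] obtained order at most $16q^4$ for two squares.

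The minimum degree theorem of Barber, Kühn, Lo, Osthus and Taylor [2, Theorem 1.2], which uses work of Montgomery [11], gives $E\le(10^6d^3+o(1))q$ for $k=2$. Such degree bounds are still being improved (see [1] for triangles). By [2, Proposition 3.1], however, a direct application of a minimum degree theorem cannot give a constant below $t+3$.

**Complete squares.** A pair of complete orthogonal Latin squares of order $q$ embeds in every order $N\ge3q$ (Heinrich and Zhu [8]). For $t$ complete squares and large $q$, Dukes and van Bommel [5] proved that $N\ge8(t+1)^2q$ suffices. The condition $N\ge(t+1)q$ is necessary for a proper embedding.

### New results

**Theorem 1.** For every $d$ there are $\varepsilon,K>0$ with the following property. For all $1\le t\le d-2$ and $q\geq 1$, every code $C\subseteq Q_q^d$ of distance at least $t+1$ is contained in an MDS code of distance $t+1$ and order $N$, for every integer
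$$N\ \ge\ (t+1)q+Kq^{1-\varepsilon}.$$

**Theorem 2.** If $q$ is sufficiently large in terms of $d$, then $E(d,t,q)\ge(t+1)q$. The inequality is strict if moreover $k\ge4$ and $(t+1)q$ is odd.

Thus, for all fixed $d$ and $1\le t\le d-2$,
$$E(d,t,q)=(t+1)q+O_d(q^{1-\varepsilon}).$$
In particular:

- Partial Latin hypercubes of any fixed dimension embed in order $(2+o(1))q$.
- Any $t$ mutually orthogonal partial Latin squares with the same filled cells embed in order $(t+1+o(1))q$.
- For complete squares, the factor $8(t+1)^2$ of [5] becomes $t+1+o(1)$.

All three constants are optimal. Theorem 2 also shows that the exact analogue $E=(t+1)q$ of Evans's theorem is false in general.

The constant $K$ is not explicit. The next theorem has no hidden constants and does not use the existence theory of designs.

**Theorem 3.** For all $q\ge1$ and $1\le t\le d-2$:

(a) $E(d,t,q)\le(2d)^{6k+3}\,q$;

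(b) $E(d,t,q)\le(2d)^{2t+1}q^{t+1}$.

For example, (a) embeds $t$ mutually orthogonal partial Latin squares in order at most $(2t+4)^{15}q$, however large $t$ is compared with $q$. Part (b) replaces Potapov's $q^{d-1}$ for hypercubes by $8d^3q^2$.

The new ingredient in Theorem 1 is an explicit fractional embedding, valid for every code as soon as $N\ge(t+1)q$. A theorem of Keevash turns it into a true embedding. Theorem 3(a) rests on a new local trade, and Theorem 3(b) is a more economical form of Potapov's subcode switching.

## 2. Notation and two cited tools

An *entry* is a pair (coordinate, symbol). A *partial word* is a set of entries in distinct coordinates, and its *support* is the set of these coordinates. A *$k$-tuple* is a partial word of size $k$. A word *covers* the $k$-tuples it contains. So a set of words is a code if and only if it covers each $k$-tuple at most once, and it is an MDS code if and only if it covers each exactly once.

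Let $G$ be a set of $k$-tuples over $Q_N$. A *clique* of $G$ is a word all of whose $k$-tuples lie in $G$. A *decomposition* of $G$ is a set of cliques covering each member of $G$ exactly once.

We use the following special case of Keevash's partite decomposition theorem.

**Theorem K** (Keevash [9, Theorem 7.8]). For every $d$ there are positive constants $\delta,\omega_0,h,N_0$ such that the following holds whenever $N\ge N_0$ and $N^{-\delta}<\omega<\omega_0$. A set $G$ of $k$-tuples over $Q_N$ has a decomposition if it satisfies these three conditions.

- **(D)** For each partial word $S$ with $|S|\le k$, the number of members of $G$ that contain $S$ and have support $I$ is the same for all $k$-sets $I$ containing the support of $S$.
- **(R)** The cliques of $G$ can be given weights in $[\omega N^{-t},\omega^{-1}N^{-t}]$ so that, for every $e\in G$, the total weight of the cliques covering $e$ is within $\omega^h$ of $1$.
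- **(E)** There is a set $B$ of at least $N/2$ symbols such that $G$ contains every $k$-tuple having a symbol in $B$.

In the language of [9], we take $H$ to be the complete $k$-graph on $d$ vertices, partitioned into singletons, and $\Phi$ to be the complete $d$-partite complex. Then (D) and (R) are Keevash's divisibility and regularity conditions.

Condition (E) implies his extendability condition. That condition asks that each rooted configuration of bounded size, with $v$ unrooted vertices, have at least $\omega(dN)^v$ embeddings in which the edges not contained in the root lie in $G$. Under (E), any choice of distinct unused entries with symbols in $B$ works. This gives at least $(N/2-O_d(1))^v$ embeddings, which suffices when $\omega_0$ is small.

**Theorem H** (Haxell [7]). Let $\Delta$ be a positive integer. If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set meets every class.

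## 3. Proof of Theorem 1

Let $C\subseteq Q_q^d$ be a code and let $N\ge(t+1)q$. Call the symbols of $Q_q$ *old* and the other $n=N-q$ symbols *new*. The *old part* of a word or partial word is its set of entries with old symbols. Put
$$\theta=1-\frac{tq}{n}=\frac{N-(t+1)q}{n}\ge0 .$$

Let $G$ be the set of $k$-tuples over $Q_N$ not covered by $C$. Adding a decomposition of $G$ to $C$ gives an MDS code of order $N$, so we verify the hypotheses of Theorem K.

Write $c(S)$ for the number of words of $C$ containing the partial word $S$. The count in (D) equals $N^{k-|S|}-c(S)$, which does not depend on $I$. Condition (E) holds with $B$ the set of new symbols, since $n\ge tq\ge q$. It remains to establish (R).

For a real function $y$ on $Q_N^d$ and a $k$-tuple $e$, let
$$\partial y(e)=\sum_{x\supseteq e}y(x).$$
For an old partial word $T$, let $\mu_T$ be the uniform probability distribution on the $n^{d-|T|}$ words whose old part is exactly $T$. Suppose that $e$ has old part $S$ and has $m=k-|S|$ new entries, in the coordinate set $J$. Then
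$$
\partial\mu_T(e)=
\begin{cases}
n^{-m}&\text{if }T\supseteq S\text{ and the support of }T\text{ avoids }J,\\
0&\text{otherwise.}
\end{cases}\tag{1}
$$
We use the convention $\binom{-t}{j}=(-1)^j\binom{t+j-1}{j}$ and Vandermonde's identity $\sum_i\binom ai\binom b{m-i}=\binom{a+b}m$, which holds for all integers $a,b$.

### Step 1: an exact fractional solution

For an old partial word $S$ of size $k-m$, where $0\le m\le k$, define
$$
f(S)=\sum_{j=0}^{m}\binom{-t}{j}q^jn^{m-j}-\binom{-t}{m}c(S).
$$
Put $y_0=\sum_{|S|\le k}f(S)\mu_S$, summed over old partial words.

**Lemma 4.** We have $\partial y_0(e)=1$ for $e\in G$, and $\partial y_0(e)=0$ for every other $k$-tuple $e$.

*Proof.* Let $e,S,m$ be as in (1). The partial words $T$ that contribute are obtained from $S$ by adding $i\le m$ old entries among the $t$ coordinates outside the support of $e$. There are $\binom ti$ choices of coordinates. For each choice there are $q^i$ such $T$, and their values $c(T)$ sum to $c(S)$. Hence
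$$
n^m\,\partial y_0(e)=\sum_{i+j\le m}\binom ti\binom{-t}{j}q^{i+j}n^{m-i-j}
-c(S)\sum_{i=0}^m\binom ti\binom{-t}{m-i}.
$$
By Vandermonde's identity, the first sum is $n^m$ and the second sum is $\binom0m$. So $\partial y_0(e)=1$ if $m\ge1$, and $\partial y_0(e)=1-c(e)$ if $m=0$. ∎

### Step 2: positivity

Call an old partial word *admissible* if it contains no $k$-tuple covered by $C$. A word is a clique of $G$ exactly when its old part is admissible.

**Lemma 5.** Let $S$ be an old partial word of size $k-m$, with $m\ge0$. If $S$ is admissible, then $\theta n^m\le f(S)\le n^m$. Otherwise $f(S)=0$.

*Proof.* For $m=0$ we have $f(S)=1-c(S)$, and the claim follows.

Let $m\ge1$. Then $S$ is admissible. Also $0\le c(S)\le q^m$, because a word of $C$ is determined by any $k$ of its entries. Put $a_j=\binom{t+j-1}{j}q^jn^{m-j}$. Then
$$\frac{a_{j+1}}{a_j}=\frac{t+j}{j+1}\cdot\frac qn\le\frac{tq}n\le1.$$
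We have
$$f(S)=\sum_{j=0}^{m-1}(-1)^ja_j+(-1)^ma_m',\qquad a_m'=\binom{t+m-1}{m}\bigl(q^m-c(S)\bigr)\in[0,a_m].$$
This is an alternating sum of nonnegative, nonincreasing terms. It therefore lies between $a_0-a_1=\theta n^m$ and $a_0=n^m$. ∎

Thus $y_0$ is a fractional decomposition of $G$ whenever $N\ge(t+1)q$. It vanishes on cliques with more than $k$ old entries, whereas (R) asks for positive weight on every clique. A small perturbation repairs this.

### Step 3: giving weight to every clique

For an old partial word $T$ with $|T|>k$, put
$$\nu_T=\mu_T-\sum_{R\subseteq T,\ |R|\le k}\binom{k-|T|}{k-|R|}\mu_R .$$

We claim that $\partial\nu_T=0$. Take $e,S,m,J$ as in (1). If $S\not\subseteq T$, every term vanishes at $e$. Otherwise let $a\in\{0,\dots,m\}$ be the number of coordinates of $J$ in the support of $T$. By (1), the sum over $R$ contributes
$$n^{-m}\sum_{i=0}^m\binom{|T|-k+m-a}{i}\binom{k-|T|}{m-i}=n^{-m}\binom{m-a}{m}.$$
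This is $n^{-m}$ if $a=0$ and is $0$ otherwise. So it equals $\partial\mu_T(e)$, proving the claim.

Now set $\eta=\theta/(2\cdot4^d)$ and
$$y=y_0+\eta\sum_{T\text{ admissible},\ |T|>k}n^{k-|T|}\nu_T .$$
Then $\partial y=\partial y_0$. Subsets of admissible partial words are admissible, so $y$ is supported on cliques of $G$. Each clique with more than $k$ old entries has weight exactly $\eta n^{-t}$.

Consider an admissible $S$ of size $k-m$, with $m\geq0$. A partial word $T\supseteq S$ in the sum has at most $2^d$ possible supports. For each support there are at most $q^{|T|-|S|}\le n^{|T|-|S|}$ choices of $T$, and $\bigl|\binom{k-|T|}{m}\bigr|\le2^d$. Hence the coefficient of $\mu_S$ in $y$ differs from $f(S)$ by at most
$$\eta\,4^dn^m=\theta n^m/2.$$
The distribution $\mu_S$ is uniform on $n^{t+m}$ words. By Lemma 5, it follows that every clique $x$ of $G$ satisfies
$$\eta n^{-t}\le y(x)\le2n^{-t}.\tag{2}$$

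### Step 4: conclusion

Take $\delta$ from Theorem K, assuming as we may that $\delta<1$. Put $\varepsilon=\delta/3$, and let $K$ be large in terms of $d$. Suppose that $N\ge(t+1)q+Kq^{1-\varepsilon}$. In particular $N\ge K$ is large.

We have $N-(t+1)q\ge N^{1-\varepsilon}$. Indeed, if $N\ge2(t+1)q$, the left side is at least $N/2$. Otherwise $q>N/(2d)$, and the left side is at least $KN^{1-\varepsilon}/(2d)$.

Therefore $\theta\ge N^{-\varepsilon}$. Since $N/2\le n\le N$, inequality (2) and Lemma 4 give (R) with $\omega=N^{-\delta/2}$, with all totals exactly $1$. Theorem K now gives a decomposition of $G$. ∎

## 4. Proof of Theorem 2

Append a zero to every word of a code $C$. If the result lies in an MDS code of order $N$, then the words of that code ending in zero give an MDS code of order $N$ containing $C$. Hence $E(d+1,t,q)\ge E(d,t,q)$. It suffices to prove the first assertion for $k=2$ and the second for $k=4$. As before, the symbols of $Q_q$ are called old.

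**The bound $(t+1)q$.** Let $d=t+2$. Let $G_0$ consist of the $d(d-1)$ two-tuples having one symbol $0$ and one symbol $1$. Let $G$ consist of all other two-tuples over $Q_q$.

For large $q$, Theorem K applies to $G$ with $\omega=\omega_0/2$. Condition (D) is clear, and (E) holds with $B=Q_q\setminus\{0,1\}$. For (R), give every clique weight $q^{-t}$, noting that each member of $G$ lies in between $(q-2)^t$ and $q^t$ cliques. Let $C$ be a decomposition of $G$.

Suppose that $C$ lies in an MDS code $M$ of order $N\ge q$. In a word of $M\setminus C$, any two old entries form a member of $G_0$. So such a word has at most two old entries. Call it *exceptional* if it has exactly two. There are exactly $d(d-1)$ exceptional words. Since $d\ge3$, they contain new symbols, so $N>q$.

For a new symbol $b$, the $N$ words of $M$ starting with $b$ contain each of the $(t+1)q$ old entries of the other coordinates exactly once. Hence
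$$(t+1)q\le N+\#\{\text{exceptional words starting with }b\}.\tag{3}$$
It follows that $N-q\ge tq-d^2>d^2$ for large $q$. So some new symbol $b$ starts no exceptional word. For this $b$, inequality (3) gives $N\ge(t+1)q$.

**Strictness.** Let $d=t+4$. For large $q$ there is an MDS code $D$ of order $q$, length $t+3$ and distance $t+1$: apply Theorem 1 to a code over one symbol. Write the words of $D$ as $(a,x)$ with $x\in Q_q^{t+2}$, and put
$$C=\{(0,a,x):(a,x)\in D,\ a\ne0\}\ \cup\ \{(1,0,x):(0,x)\in D\}.$$
Deleting the first coordinate maps $C$ bijectively onto $D$, so $C$ is a code.

Suppose that $C$ lies in an MDS code $M$ of order $N$. Then $M_0=\{z:(0,0,z)\in M\}$ is an MDS code of length $t+2$ and distance $t+1$.

No $z\in M_0$ has three old entries. Otherwise some $(a,x)\in D$ would have $x$ agreeing with $z$ in those entries. The corresponding word of $C$ would also agree with $(0,0,z)$ in exactly one of the first two coordinates. Two distinct words of $M$ would then share four entries, which is impossible.

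Consequently, each of the $\binom{t+1}2q^2$ old two-tuples on the last $t+1$ coordinates lies in a word of $M_0$ starting with a new symbol. The two-tuples belonging to one new symbol are pairwise disjoint. Thus
$$(N-q)\left\lfloor\frac{(t+1)q}{2}\right\rfloor\ge\frac{t(t+1)q^2}{2}.$$
If $(t+1)q$ is odd, this forces $N-q>tq$. ∎

## 5. Proof of Theorem 3

Let $F$ be a field of characteristic $2$ and order $p$, with $d\le p<2d$. Note that $p\ge4$. Fix distinct $\alpha_1,\dots,\alpha_d\in F$, and let
$$L=\{(\varphi(\alpha_1),\dots,\varphi(\alpha_d)):\varphi\in F[X],\ \deg\varphi<k\}$$
be the Reed–Solomon code. For any finite $F$-space $V$, the set $M=L\otimes V\subseteq V^d$ is an MDS code over the alphabet $V$. Here $\ell\otimes v$ denotes the word $(\ell_1v,\dots,\ell_dv)$. Linear maps $L\to L$ act on $M$ through the first factor.

Regard $Q_q$ as a subset of an $F$-space $U$ with $|U|\le pq$. We may relabel the symbols by a different injection $Q_q\to V$ in each coordinate, since this can be undone at the end.

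As in [13], we modify $M$ by disjoint switchings. A *trade for a word $w$* is a subset $X\subseteq M$ for which some code $X'\ni w$ covers exactly the same $k$-tuples as $X$. If the words of $C$ have pairwise disjoint trades, then replacing every $X$ by its $X'$ gives an MDS code containing $C$. So it suffices to find such trades.

### 5.1. A trade for an arbitrary word

Let $w\in V^d$. For a $k$-set $I$ of coordinates, let $m_I(w)$ be the word of $M$ agreeing with $w$ on $I$. For $u\in M$ and a linear map $R:L\to L$, put
$$x_{I,R}(w,u)=m_I(w)+R\bigl(u-m_I(w)\bigr).$$
Let $T(w,u)$ be the set of these words, over all $I$ and $R$.

Call $u$ *generic for $w$* if any $k+1$ of the $d$ vectors $g_i=w_i-u_i$ are linearly independent. The proof of the next lemma is a simultaneous form of the classical Kempe chain switch.

**Lemma 6.** If $u$ is generic for $w$, then $T(w,u)$ contains a trade for $w$.

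*Proof.* A *move at $i$* replaces a word $x\in M$ satisfying $x_i\in\{u_i,w_i\}$ by $x+\ell\otimes g_i$, for any $\ell\in L$. Let $X$ be the set of words reachable from $u$ by moves.

*The set $X$ is a trade.* Let $\tau_i$ interchange the symbols $u_i$ and $w_i$ in coordinate $i$. Suppose that $x\in X$ covers a $k$-tuple $e$ with support $I$, and that $\tau_ie\ne e$. Then $i\in I$ and $x_i\in\{u_i,w_i\}$. Choose $\ell\in L$ equal to $1$ at $i$ and to $0$ on $I\setminus\{i\}$. Since the characteristic is $2$, the word $x+\ell\otimes g_i\in X$ covers $\tau_ie$.

So the set of $k$-tuples covered by $X$ is invariant under every $\tau_i$, and hence under the isometry $\tau=\tau_1\cdots\tau_d$. The code $X'=\tau X$ therefore covers the same $k$-tuples as $X$, and it contains $\tau u=w$.

*The set $X$ lies in $T(w,u)$.* We show by induction on the number of moves that every $x\in X$ has the form
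$$x=u+\sum_{a=1}^r\ell^{(a)}\otimes g_{j_a},\tag{4}$$
where the $j_a$ are distinct, the $\ell^{(a)}\in L$ are nonzero, and $\ell^{(a)}$ vanishes at $j_b$ whenever $a<b$. In any such expression $r\le k$, because a nonzero word of $L$ has at most $k-1$ zeros.

The word $u$ has this form with $r=0$. Suppose that a move at $i$ applies to (4). Then $\sum_a\ell^{(a)}_ig_{j_a}\in\{0,g_i\}$. At most $k+1$ of the vectors $g_j$ are involved, so genericity gives $\ell^{(a)}_i=0$ whenever $j_a\ne i$. After the move, collect the terms in $g_i$ and put the resulting term last, omitting it if it is zero. This is again an expression of the required form.

Finally, given (4), choose a $k$-set $I\supseteq\{j_1,\dots,j_r\}$. For $i\in I$, let $\lambda^{(i)}\in L$ equal $1$ at $i$ and $0$ on $I\setminus\{i\}$. These words form a basis of $L$, and
$$m_I(w)-u=\sum_{i\in I}\lambda^{(i)}\otimes g_i.$$
Let $P:L\to L$ send $\lambda^{(j_a)}$ to $\ell^{(a)}$ for each $a$, and the other basis words to $0$. Then $x=u+P(m_I(w)-u)=x_{I,\,\mathrm{id}-P}(w,u)$. ∎

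### 5.2. Proof of part (a)

We choose the trades at random. Random local modification of an algebraic structure is also the idea behind Keevash's templates [9].

Put
$$V_0=F\oplus U,\qquad V=V_0\oplus F^{6k+1},\qquad Z=|V/V_0|=p^{6k+1},\qquad N=|V|.$$
Then $qZ\le N\le p^{6k+3}q$. Relabel the symbol $a$ in coordinate $i$ as $(\alpha_i^k,a)\in V_0$, so that $C\subseteq V_0^d$.

Fix $w\in C$, and let $u,u'$ be independent uniformly random words of $M$.

**Claim 1.** The probability that $u$ is not generic for $w$ is less than $1/6$.

*Proof.* Fix a nonzero $\gamma\in F^d$ with at most $k+1$ nonzero coordinates. If $\gamma\notin L^\perp$, then $\sum\gamma_iu_i$ is uniform in $V$, so $\sum\gamma_i(w_i-u_i)=0$ with probability $1/N$.

If $\gamma\in L^\perp$, then $\sum\gamma_iu_i=0$. The first component of $\sum\gamma_iw_i$ is $\sum\gamma_i\alpha_i^k$. This is nonzero, since $\sum\gamma_i\alpha_i^j=0$ for all $j<k$ and a Vandermonde matrix of size $k+1$ is invertible. So in this case the relation never holds.

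A union bound gives probability at most $\binom d{k+1}p^{k+1}/N\le p^{2k+2}/Z<1/6$. ∎

**Claim 2.** $\displaystyle\sum_{w'\in C\setminus\{w\}}\Pr\bigl[T(w,u)\cap T(w',u')\ne\varnothing\bigr]<\frac1{12}.$

*Proof.* Fix $k$-sets $I,I'$ and linear maps $R,R'$ of ranks $\rho,\rho'$. Put
$$\sigma=\sum_{w'\in C\setminus\{w\}}\Pr\bigl[x_{I,R}(w,u)=x_{I',R'}(w',u')\bigr].$$

Suppose first that $\rho=\rho'=0$. The event is then $m_I(w)=m_{I'}(w')$. The first components of this common word are the values of a polynomial of degree less than $k$, and they equal $\alpha_i^k$ for all $i\in I\cup I'$. This forces $I=I'$. Then $w$ and $w'$ agree on $I$, which is impossible. So $\sigma=0$ in this case.

In general, $x_{I',R'}(w',u')$ is uniform on the coset $m_{I'}(w')+R'M$, which has size $N^{\rho'}$. Restriction to $I'$ is injective on $L$. So there is a set $J\subseteq I'$ of size $\rho'$ such that restriction to $J$ is injective on $R'L$, and hence on every coset of $R'M$.

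Fix $z\in M$. If $m_{I'}(w')\in z+R'M$, then the entries of $w'$ on $J$ determine $m_{I'}(w')$, which in turn determines $w'\in C$. There are therefore at most $q^{\rho'}$ such $w'$, and
$$\sum_{w'\in C}\Pr\bigl[x_{I',R'}(w',u')=z\bigr]\le(q/N)^{\rho'}\le Z^{-\rho'}.\tag{5}$$

Use a bar for reduction modulo $V_0$. The words $m_I(w)$ and $m_{I'}(w')$ lie in $L\otimes V_0$. So the left side of (5) is zero unless $\bar z\in R'\bar M$, a set of size $Z^{\rho'}$. The reduction of $x_{I,R}(w,u)$ is $R\bar u$, which is uniform on a set of size $Z^\rho$. It lies in $R'\bar M$ with probability at most $\min(1,Z^{\rho'-\rho})$. Together with (5), this gives
$$\sigma\le Z^{-\max(\rho,\rho')}.$$

A linear map $L\to L$ of rank at most $r$ factors through $F^r$, so there are at most $p^{2kr}$ such maps. Also $\binom dk\le p^k/2$. Summing over $I,I',R,R'$, the quantity in the claim is at most
$$\binom dk^2\sum_{r\ge1}\left(\frac{p^{4k}}{Z}\right)^r\le\frac{p^{2k}}{4\,(p^{2k+1}-1)}<\frac1{12}.\qquad∎$$

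Form a graph on $C\times M$ by joining $(w,u)$ to $(w',u')$ when $w\ne w'$ and $T(w,u)\cap T(w',u')\ne\varnothing$. By Claim 2, the average degree in each class $\{w\}\times M$ is less than $|M|/12$. So at most a third of the vertices of each class have degree greater than $|M|/4$.

Delete those vertices, and also all $(w,u)$ with $u$ not generic for $w$. By Claim 1, each class retains at least $|M|/2$ vertices. The maximum degree is now at most the integer $|M|/4$.

Theorem H gives a generic $u(w)$ for each $w\in C$ such that the sets $T(w,u(w))$ are pairwise disjoint. Lemma 6 supplies pairwise disjoint trades. Hence $C$ lies in an MDS code of order $N\le(2d)^{6k+3}q$. ∎

### 5.3. Proof of part (b)

Let $A$ be a $t\times d$ parity check matrix of $L$. Any $t$ columns of $A$ are linearly independent. Put $V=F^t\oplus U^{t+1}$, so that
$$M=\{x\in V^d:Ax=0\},\qquad |V|\le p^{2t+1}q^{t+1}.$$
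Since $A$ has rank $t$, there is $z\in(F^t)^d$ such that the $t$ components of $Az$ form a basis of $F^t$. Relabel the symbol $a$ in coordinate $i$ as
$$(z_i;\ a,\ \alpha_ia,\ \dots,\ \alpha_i^ta)\in V.$$

For $w\in C$, let $W_w\le V$ be the span of the $t$ components of $Aw$. Following [13], consider the box $\Gamma_w=w+W_w^d$ and the sets
$$X_w=\{x\in\Gamma_w:Ax=0\},\qquad X'_w=\{x\in\Gamma_w:Ax=Aw\}.$$
Their defining equations are $A(x-w)=-Aw$ and $A(x-w)=0$, and both right sides lie in $W_w^t$. So any $k$ coordinates of $x-w$ can be prescribed in $W_w$, and each equation then has a unique solution, which lies in $W_w^d$. Thus $X_w$ and $X'_w$ both cover every $k$-tuple of the box exactly once. Since $w\in X'_w$, the set $X_w$ is a trade for $w$.

It remains to show that the boxes are disjoint. Suppose that $\Gamma_w\cap\Gamma_{w'}\ne\varnothing$ for distinct $w,w'\in C$. Then every difference $w_i-w_i'$ lies in $W=W_w+W_{w'}$ and has zero projection to $F^t$. The space $W$ has dimension at most $2t$ and projects onto $F^t$. So these differences span a space of dimension at most $t$.

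On the other hand, $w$ and $w'$ differ in at least $t+1$ coordinates $i$. In each of them the difference has the form
$$(0;\ b_i,\ \alpha_ib_i,\ \dots,\ \alpha_i^tb_i),\qquad b_i\in U\setminus\{0\}.$$
Any $t+1$ such vectors are linearly independent, because the Vandermonde matrix is invertible. This is a contradiction.

So the trades are pairwise disjoint, and $C$ lies in an MDS code of order $|V|\le(2d)^{2t+1}q^{t+1}$. ∎

## 6. Open questions

We have not determined the lower-order term of $E$. Is $E(d,t,q)=(t+1)q+O_d(1)$? Does $E=(t+1)q$ hold for large $q$ when $k=2$ or $t=1$? We also do not know whether $E$ is bounded by a fixed polynomial in $d$ and $q$ when both $k$ and $t$ grow.
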